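\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\def\zz{\mathbb Z}
\def\rr{\mathbb R}
\def\cN{\mathcal N}
\def\cT{\mathcal T}
\def\be{\mathbf e}
\def\Id{\mathrm{Id}}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\title[Effective resistance in simple graphs]{Effective resistance in simple graphs\\ and continued fractions with square numerators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Chan, Kontorovich and Pak found, up to a constant factor, the least number of vertices of a simple planar graph with an edge of effective resistance $c/t$. We solve this inverse problem for all simple graphs, with sharp constants. Uniformly over reduced fractions $c/t$, the answer is asymptotic to
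$\max\{\frac{2t}{c},\,\frac{t}{t-c}+\frac{\log t}{\log\log t}\}$.
We also find how the answer depends on the genus. As an application, the number of spanning trees of an $n$-vertex simple graph takes $n^{(1-o(1))n}$ different values.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Graphs with a given effective resistance}
Write $\tau(G)$ for the number of spanning trees of a connected graph $G$. The \emph{effective resistance} of an edge $e$ is
\[
\rho(G,e)\,:=\,\frac{\tau(G/e)}{\tau(G)}\,.
\]
By Kirchhoff's theorem, this is the resistance between the ends of $e$ when all edges are unit resistors; see \cite{LP} for the background. For coprime integers $t>c\ge1$, let $\beta(c/t)$ be the least number of vertices of a connected simple graph having an edge of effective resistance $c/t$. Let $\beta_g(c/t)$ be the same minimum over graphs of orientable genus at most $g$, so that $\beta_\infty=\beta$.

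Improving on \cite{CP}, Chan, Kontorovich and Pak \cite[Thm~1.1]{CKP2} proved that
\begin{equation}\label{eq:CKP}
\beta_0(c/t)\ \le\ C\,\max\Big\{\frac tc\,,\ \frac t{t-c}\,,\ \log t\Big\}
\end{equation}
for an absolute constant $C$, and that this is the right order for planar graphs. For planar multigraphs, a bound of this form follows from Kenyon's work on square tilings \cite{Ken}. As far as we know, \eqref{eq:CKP} has also been the best upper bound on $\beta(c/t)$. We improve its order of magnitude, and in fact determine $\beta(c/t)$ asymptotically in the whole range.

\begin{thm}[{\rm Main theorem}]\label{t:main}
As $t\to\infty$, uniformly over all $1\le c<t$ coprime to $t$, we have
\[
\beta(c/t)\ =\ \bigg(1+O\Big(\frac{\log\log\log t}{\log\log t}\Big)\bigg)\,
\max\Big\{\frac{2t}{c}\,,\ \frac{t}{t-c}+\frac{\log t}{\log\log t}\Big\}.
\]
\end{thm}

By Cayley's formula, an effective resistance in a simple graph on $n$ vertices has denominator at most $n^{n-2}$. The theorem says that, away from $0$ and $1$, this is essentially the only obstruction: for fixed $\varepsilon>0$ and large $n$, \emph{every} fraction in $[\varepsilon,1-\varepsilon]$ with denominator at most $n^{(1-\varepsilon)n}$ occurs.

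Theorem~\ref{t:main} follows from the case $g=\infty$ of the next result.

\begin{thm}\label{t:genus}
Let $t>c\ge1$ be coprime integers, and let $g\in\{0,1,\ldots,\infty\}$. Put
\[
\Delta:=16+\min\Big\{\frac g{\log t}\,,\ \log t\Big\},\qquad
\delta:=\frac{\log\log\Delta}{\log\Delta}\,,\qquad
\Phi:=\max\Big\{\frac{2t}{c}\,,\ \frac{t}{t-c}+\frac{\log t}{\log\Delta}\Big\}.
\]
Then, for an absolute constant $C>0$, we have
\[
(1+C\delta)^{-1}\,\Phi\ \le\ \beta_g(c/t)\ \le\ (1+C\delta)\,\Phi.
\]
\end{thm}

For $g=0$ this is the result of \cite{CKP2}, which we use in the proof. The planar order of magnitude persists while $g=O(\log t)$. As soon as $g/\log t\to\infty$, the theorem gives an asymptotic formula.

\subsection{Sedl\'a\v cek's problem}
Let $\cT_n$ be the set of values of $\tau(G)$ over connected simple graphs on $n$ vertices. The problem of estimating $|\cT_n|$ was raised by Sedl\'a\v cek in the 1960s. An exponential lower bound was obtained in \cite{CKP1}, and its base was improved by Alon, Buci\'c and Gishboliner \cite{ABG}. Recently, Jain \cite{Jain} proved that $|\cT_n|\ge n^{(1/4-o(1))n}$, and noted that $1/4$ is not expected to be sharp. Theorem~\ref{t:main} gives the optimal constant.

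\begin{cor}\label{c:spectrum}
There is an absolute constant $C>0$ such that, for large $n$, every positive integer $t\le \exp(n\log n-Cn\log\log n)$ divides an element of $\cT_n$. Moreover,
\[
|\cT_n|\ =\ \exp\big(n\log n-O(n\log\log n)\big).
\]
\end{cor}

\subsection{Connections to continued fractions}
The proof of \eqref{eq:CKP} in \cite{CKP2} uses sums of ordinary continued fractions with small partial quotients. We use one continued fraction of bounded length. Its entries may be huge, but its partial numerators are squares and its tails are under control.

\begin{thm}\label{t:CF}
Let $x,x'$ be positive rational numbers in lowest terms. Let $b$ be the numerator of $x$, and let $b'$ be the denominator of $x'$. Then there are positive rational numbers $x=x_1,x_2,\ldots,x_8=x'$ and integers $n_2,\ldots,n_8$, $u_1,\ldots,u_7$, such that
\[
x_{j+1}\,=\,n_{j+1}-\frac{u_j^2}{x_j}\quad(1\le j\le7)
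\qquad\text{and}\qquad
|\log x_j|\,\le\,\Big|\log\frac{b}{b'}\Big|+C\quad(2\le j\le7),
\]
where $C$ is an absolute constant.
\end{thm}

Here is how this is used. Most vertices of our main construction lie in $m$ identical dense pieces, called \emph{fans}, which do not depend on $c$. Together they produce some rational number with denominator roughly $t$. Theorem~\ref{t:CF} turns this number into the desired one, at the cost of $8m$ weighted connections of about $(\log t)/m$ digits each. Building these one at a time by \eqref{eq:CKP} would take order $\log t$ vertices. Instead, we store all their digits in the \emph{edges} at one shared set of $O((\log t)/m)$ vertices. This is done by the \emph{couplers} of \S\ref{ss:couplers}.

\section{Preliminaries}

This section describes the parts from which the graphs are assembled. Logarithms are natural, and all implied constants are absolute.

\subsection{Basic definitions}
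The \emph{height} of a reduced fraction is $\hgt(p/q):=1+\log\max\{|p|,q\}$. The height of a sum, difference, product or quotient of two numbers is at most the sum of their heights.

A \emph{network} $\cN$ is a loopless multigraph with edges of two kinds. The \emph{plain} edges have weight $1$ and form a simple graph. The \emph{special} edges have arbitrary positive rational weights, and may be parallel to other edges. The \emph{price} of $\cN$ is the sum of $w+1/w+\hgt(w)$ over the weights $w$ of its special edges.

For a real function $f$ on the vertices, called a \emph{potential}, the \emph{current} at $v$ is the sum of $w\cdot(f(v)-f(v'))$ over all edges $vv'$, where $w$ is the weight of the edge. If it is zero, $f$ is \emph{harmonic} at $v$. We say that $\cN$ \emph{realizes} $\xi>0$ if it has two vertices $x,y$, the \emph{terminals}, not joined by a plain edge, and a potential $f$ such that
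\[
f(x)=1,\quad f(y)=-1,\quad f \text{ is harmonic elsewhere},\quad\text{the current at $x$ is } 2\xi.
\]
Thus $\xi$ is the effective conductance between $x$ and $y$. By the \emph{genus} of such a network we mean the genus of the multigraph $\cN+xy$.

\subsection{Removing special edges}
We use \eqref{eq:CKP} only through the following lemma.

\begin{lemma}\label{l:replace}
Suppose that $(t-c)/c$ is realized by a network with $n$ vertices, price $\Pi$ and genus at most $g$. Then $\beta_g(c/t)\le n+O(\Pi)$.
\end{lemma}

\begin{proof}
Consider a special edge of weight $w$. By \eqref{eq:CKP}, there is a simple planar graph $G'$ with $O(w+1/w+\hgt(w))$ vertices and an edge $e'$ with $\rho(G',e')=1/(1+w)$. In $G'-e'$, the ends of $e'$ are nonadjacent, lie on a common face, and have effective conductance $w$ between them. Substituting $G'-e'$ for the special edge therefore preserves the conductance between $x$ and $y$, and does not increase the genus. Do this for every special edge, add the edge $e=xy$, and keep only its component. The resulting graph is simple, and $e$ has effective resistance $\big(1+\frac{t-c}c\big)^{-1}=\frac ct$.
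\end{proof}

\subsection{Double covers}
We will need matrices with off-diagonal entries of both signs. The next construction combines Gremban's double cover \cite{Gre} with the shared anchor vertices used by Jain \cite{Jain}.

Put $\ell(z):=1/2$ if $0<|z|<1/4$, and $\ell(z):=|z|$ otherwise. The \emph{excess} of row $a$ of a symmetric matrix $M$ is $\varepsilon_a:=M_{aa}-\sum_{b\ne a}\ell(M_{ab})$.

\begin{lemma}\label{l:cover}
Let $r$ be a positive integer, and let $M$ be a symmetric rational matrix with all excesses in $\{0\}\cup[1/2,r]$. There is a network consisting of two vertices $a^+,a^-$ for each index $a$, and of $r$ ground vertices, with the following properties.
\begin{enumerate}
\item For every vector $\psi$, the potential equal to $\pm\psi_a$ at $a^\pm$ and to $0$ on the ground vertices has current $\pm(M\psi)_a$ at $a^\pm$, and is harmonic at the ground vertices.
\item There are at most $2\tr M$ plain edges, and none has the form $a^+a^-$.
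\item The price is
\[
O\Big(\sum_a\hgt(M_{aa}\bmod 1)\ +\sum_{a\ne b,\ M_{ab}\notin\{0,\pm1\}}\big(|M_{ab}|+\hgt(M_{ab})\big)\Big).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
For each pair $a\ne b$, put $w^\pm_{ab}:=(\ell(M_{ab})\mp M_{ab})/2$. Each of these numbers is zero or at least $1/8$. Add edges $a^+b^+$, $a^-b^-$ of weight $w_{ab}^+$, and edges $a^+b^-$, $a^-b^+$ of weight $w_{ab}^-$, omitting those of weight zero. They are plain if $M_{ab}=\pm1$, and special otherwise. If $\varepsilon_a>0$, join both $a^+$ and $a^-$ by plain edges to the first $j_a:=\lfloor\varepsilon_a-1/2\rfloor$ ground vertices, and add a special edge $a^+a^-$ of weight $(\varepsilon_a-j_a)/2\in[1/4,3/4)$.

The current at $a^+$ is
\[
\varepsilon_a\psi_a+\sum_{b\ne a}\big(w^+_{ab}(\psi_a-\psi_b)+w^-_{ab}(\psi_a+\psi_b)\big)\,=\,(M\psi)_a\,,
\]
and the rest of (1) follows by symmetry. For (2), every plain edge meets some $a^\pm$, and this vertex meets at most $M_{aa}$ plain edges. For (3), note that the denominator of $\varepsilon_a$ divides twice the product of the denominators in row $a$.
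\end{proof}

\subsection{Fans}
Let $s,B\ge3$ be integers, and put
\[
\kappa:=\frac{Bs}{s+1}\,,\qquad \Lambda:=2s+\kappa,\qquad \gamma:=\Big(1-\frac1B\Big)\frac{s\kappa}{\Lambda}\,.
\]
The \emph{$(s,B)$-fan} is a network with two \emph{ends} $p^+,p^-$, two \emph{poles} $o,o'$, a set of $B$ \emph{anchors}, and a path $v_1\ldots v_s$ of plain edges. Further plain edges join every $v_j$ to all anchors and to both poles, and join $p^-$ to all anchors. There are five special edges:
\[
p^+v_1\ \text{ of weight }\kappa/B,\qquad v_1o,\ v_1o'\ \text{ of weight }s/B,\qquad p^+o,\ p^+o'\ \text{ of weight }\gamma.
\]
Since $1/6\le\gamma\le B$, the price is $O(s/B+B+\log s)$. The total weight at each pole is
\[
\sigma:=s+s/B+\gamma.
\]

\begin{lemma}\label{l:fan}
The $(s,B)$-fan has a potential $f$ with $f(p^\pm)=\pm1$ and $f(o)=f(o')=0$, which is harmonic at all vertices other than $p^\pm$. Its current at $p^\pm$ is $\pm\mu$, where $\mu$ is rational,
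\[
0<\mu<B\qquad\text{and}\qquad \hgt(\mu)=s\log B+O\big(s/B+\log (sB)\big).
\]
\end{lemma}

\begin{proof}
Prescribe $f$ at $p^\pm,o,o'$ as stated, and extend it harmonically. Let $\mathbf v:=(f(v_1),\ldots,f(v_s))$, and let $u$ be the mean of its entries. Every anchor has potential $a:=(su-1)/(s+1)$. The flow into $v_1$ along special edges is
\begin{equation}\label{eq:fan1}
I\,:=\,\big(\kappa-\Lambda f(v_1)\big)/B.
\end{equation}
Let $A$ be the Laplacian of the path plus $(B+2)\Id$. Harmonicity on the path reads $A\mathbf v=Ba\mathbf 1+I\be_1$. Summing the coordinates gives
\begin{equation}\label{eq:fan2}
\Lambda u+\kappa\,=\,I.
\end{equation}
Since $A\mathbf 1=(B+2)\mathbf 1$, the vector $\mathbf v-IA^{-1}\be_1$ is constant. Hence $f(v_1)-u=\lambda I$, where
\[
\lambda\,:=\,(A^{-1})_{11}-\frac1{s(B+2)}\,.
\]
The subtracted term is the contribution of the eigenvector $\mathbf 1$ to $(A^{-1})_{11}$, so $\lambda\ge0$. With \eqref{eq:fan1} and \eqref{eq:fan2}, we get $I=2\kappa/(\Lambda\lambda+B+1)\in(0,2)$.

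The flow into each pole is
\[
su+\frac sB f(v_1)+\gamma\ =\ \frac{s(I-\kappa)}\Lambda+\frac{s(\kappa/B-I)}\Lambda+\gamma\ =\ 0.
\]
Thus $f$ is harmonic at the poles, and the currents at $p^\pm$ are opposite. The flow into $p^-$ is $\mu=B(a+1)=\kappa(2s+I)/\Lambda$. This lies in $(0,B)$ because $I<2<\kappa<B$.

By these formulas, $\mu$ and $(A^{-1})_{11}$ are obtained from each other by $O(1)$ arithmetic operations with numbers of height $O(\log(sB))$. So their heights differ by $O(\log(sB))$. Finally, $(A^{-1})_{11}=D_{s-1}/D_s$, where $D_j$ is the lower right $j\times j$ minor of $A$. We have $D_{-1}=0$, $D_0=1$ and $D_j=a_jD_{j-1}-D_{j-2}$ with $a_j\in\{B+3,B+4\}$. Therefore $D_{s-1}<D_s$ are coprime, and $B^s\le D_s\le(B+4)^s$.
\end{proof}

\subsection{Couplers}\label{ss:couplers}
Let $k,m\ge3$ and $Q\ge8$ be integers. Put $W:=2m^2QF_{2k}$, where $F_1=F_2=1,F_3=2,\ldots$ are the Fibonacci numbers. Let $\nabla$ be the $(k-1)\times k$ matrix with $(\nabla\zeta)_j=\zeta_{j+1}-\zeta_j$, and put
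\[
Z:=\Id+\nabla^\top\nabla,\qquad Z':=\Id+\nabla\nabla^\top.
\]
For a $k\times m$ matrix $U$ with entries in $\{0,\pm1\}$, the \emph{coupler} is the quadratic form
\[
q_U\,:=\,\eta^\top Z\eta-\eta^\top\Big(\zeta+\frac{2\phi}Q\,\be_k\Big)
+\chi^\top Z'\chi-\chi^\top\nabla\zeta
+\Big(m^2+\frac14\Big)|\zeta|^2-2\zeta^\top U\pi
\]
in the variables $\phi\in\rr$, $\pi\in\rr^m$, and the \emph{inner variables} $\zeta,\eta\in\rr^k$, $\chi\in\rr^{k-1}$.

\begin{lemma}\label{l:coupler}
There is $\nu\in(0,1)$ with $W^2\nu\in\zz$, depending only on $k,m,Q$, such that the following holds. For every $y\in\rr^m$ with $Wy\in\{0,1,\ldots,F_{2k}\}^m$, there is a matrix $U$ as above with
\[
\min_{\zeta,\eta,\chi}\,q_U\ =\ -\,\frac{|U\pi|^2}{m^2}\,-\,2\phi\,y^\top\pi\,-\,\nu\phi^2.
\]
\end{lemma}

\begin{proof}
Multiplying by $Z$, one checks that $w:=Z^{-1}\be_k=(F_1,F_3,\ldots,F_{2k-1})^\top/F_{2k}$. The entries of $w$ sum to $1$. From $Z'\nabla=\nabla Z$ we get the identity
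\[
Z^{-1}+\nabla^\top (Z')^{-1}\nabla\,=\,\Id.
\]
Hence minimizing over $\eta$ and $\chi$ creates no cross terms between the coordinates of $\zeta$, and leaves
\[
m^2|\zeta|^2-2\zeta^\top\Big(U\pi+\frac{\phi}{2Q}\,w\Big)-\frac{w_k}{Q^2}\,\phi^2 .
\]
Minimizing over $\zeta$ gives the stated expression, with
\[
Wy_i=\sum_{j=1}^kU_{ji}F_{2j-1}\qquad\text{and}\qquad \nu=\frac1{Q^2}\Big(w_k+\frac{|w|^2}{4m^2}\Big).
\]
This $\nu$ has the required properties. It remains to note that every integer in $[-F_{2k},F_{2k}]$ is a combination of $F_1,F_3,\ldots,F_{2k-1}$ with coefficients $0,\pm1$. This follows by induction from $F_{2k+1}\le2F_{2k}$ and $F_{2k+2}=F_{2k+1}+F_{2k}$.
\end{proof}

\section{Proofs of results}

\subsection{Proof of Theorem~\ref{t:CF}}
We start with a lemma on binary quadratic forms. The auxiliary prime is chosen as in Dirichlet's proof of the three squares theorem, cf.\ \cite[Ch.~1]{Nat}.

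\begin{lemma}\label{l:forms}
Let $M$ be an odd positive integer, and let $A$ be coprime to $M$. There is an integer $N$ coprime to $2M$, with $M\le N=O(M)$, such that $AN$ is a square modulo $M$ and $-2M$ is a square modulo $N$.
\end{lemma}

\begin{proof}
By Dirichlet's theorem there is a prime $p\equiv A\pmod M$, with $p\equiv1\pmod 8$ if the Jacobi symbol $\big(\frac AM\big)$ is $1$, and $p\equiv5\pmod8$ otherwise. Quadratic reciprocity gives $\big(\frac{-2M}p\big)=\big(\frac2p\big)\big(\frac pM\big)=1$. So there is an integer $h$ such that
\[
F(X,Y)\,:=\,\big((pX+hY)^2+2MY^2\big)/p
\]
has integer coefficients. For all integers $X,Y$, the number $AF(X,Y)$ is a square modulo $M$. By Gauss reduction, $F$ is equivalent over $\zz$ to a form $a_0X^2+2a_1XY+a_2Y^2$ with integers $|2a_1|\le a_0\le a_2$ and $a_0a_2-a_1^2=2M$. In particular, $1\le a_0\le2\sqrt M$ and $a_2\le3M$.

Take $N=N(X):=a_0X^2+2a_1X+a_2$ for an integer $X$. This is a value of $F$, and
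\begin{equation}\label{eq:square}
a_0N\,=\,(a_0X+a_1)^2+2M,
\end{equation}
so both conditions on squares hold for every $X$.

For each prime $q\mid 2M$, the polynomial $N(X)$ has at most one root modulo $q$. If $q\nmid a_0$, this follows from \eqref{eq:square}. If $q\mid a_0$, then $q\mid a_1$, and $q\nmid a_2$ because the form represents $p$; so there is no root. Let $\omega$ be the number of primes dividing $2M$, and put $X_0:=\lceil C_0\sqrt{M/a_0}\,\rceil\ge C_0M^{1/4}/2$. By inclusion--exclusion, $N(X)$ is coprime to $2M$ for at least $2^{-\omega}X_0-2^\omega$ integers $X\in(X_0,2X_0]$. Since $4^\omega=O(M^{1/4})$, this count is positive for a large absolute constant $C_0\ge 1$. For such $X$, we have $M\le a_0X_0^2\le N\le8a_0X_0^2+a_2=O(M)$.
\end{proof}

Write $x=N_1/N_0$ and $x'=N_8/N_7$ in lowest terms, so $N_1=b$ and $N_7=b'$. We will find positive integers $N_2,\ldots,N_6$ such that consecutive terms of $N_0,\ldots,N_8$ are coprime, and
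\begin{equation}\label{eq:linked}
-N_{j-1}N_{j+1}\ \text{ is a square modulo }N_j\qquad(1\le j\le7).
\end{equation}

Since $\gcd(N_0,b)=1$, we can choose $N_2\in[b,7b)$ coprime to $6$ with $N_2\equiv-N_0\pmod b$. Let $N_3$ be given by Lemma~\ref{l:forms}, applied with $M=3N_2$ and with $A\equiv-b\pmod{N_2}$, $A\equiv1\pmod3$. Then \eqref{eq:linked} holds for $j=1,2$. Moreover, $N_3\equiv1\pmod6$, and $-6N_2$ is a square modulo $N_3$.

Obtain $N_6$ and $N_5$ from $N_8$ and $N_7$ in the same way, except that now $A\equiv-1\pmod3$. Then \eqref{eq:linked} holds for $j=6,7$. Moreover, $N_5\equiv-1\pmod6$, and $-6N_6$ is a square modulo $N_5$.

Finally, take $N_4\in[b,9b]$ of the form $6\cdot9^i$. Then \eqref{eq:linked} holds for $j=3,5$. It holds for $j=4$ since $-N_3N_5\equiv1\pmod6$.

By \eqref{eq:linked} and coprimality, there are integers $u_j$ such that $N_j$ divides $N_{j+1}+u_j^2N_{j-1}$. Let $n_{j+1}$ be the quotient, and put $x_j:=N_j/N_{j-1}$. The recurrence follows. The bound on $\log x_j$ holds since $N_1,\ldots,N_4$ are within a constant factor of $b$, and $N_5,N_6,N_7$ are within a constant factor of $b'$. \qed

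\subsection{Proof of the upper bound in Theorem~\ref{t:genus}}
Write $T:=\log t$. We first dispose of the cases where planar graphs suffice.

\begin{lemma}\label{l:planar}
We have $\beta_0(c/t)\le\max\{2t/c,\ t/(t-c)\}+O(T)$.
\end{lemma}

\begin{proof}
Let $\xi=(t-c)/c$. If $\xi\ge1$, realize it by $\lfloor2\xi\rfloor-1$ plain paths of length two, in parallel with a special edge of weight in $[1/2,1)$. If $\xi<1$, use $\lfloor1/\xi\rfloor-1$ plain edges in series with a special edge of weight in $(1/2,1]$. In both cases the price is $O(T)$, and Lemma~\ref{l:replace} applies.
\end{proof}

This proves the upper bound when $\Delta$ is bounded. From now on $\Delta$ is sufficiently large, and hence so is $T\ge\Delta-16$. If $\min\{c,t-c\}\le t/T^2$, then $\delta\Phi\ge T$ and Lemma~\ref{l:planar} again suffices. So we assume that
\begin{equation}\label{eq:middle}
c,\ t-c\ >\ t/T^2.
\end{equation}
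Fix the parameters
\[
m:=\lceil\log^2\Delta\rceil,\qquad B:=\Big\lfloor\frac\Delta{\log^4\Delta}\Big\rfloor,\qquad
s:=\Big\lceil\frac T{m\log B}\Big\rceil,\qquad K:=\Big\lceil\frac Tm\Big\rceil,\qquad k:=3K.
\]
Here $ms$ is the main term and $K$ is the size of the errors:
\begin{equation}\label{eq:main-term}
ms=(1+O(\delta))\,\frac T{\log\Delta}\,,\qquad K=O\Big(\frac{\delta\, T}{\log\Delta}\Big).
\end{equation}
Since $\Delta\le T+16$, as $\Delta\to\infty$ we also have
\begin{equation}\label{eq:small}
s\le K,\qquad mB=O(K),\qquad ms/B=o(K),\qquad m^2\log T=o(K).
\end{equation}
Let $\mu$ and $\sigma$ be the numbers associated with the $(s,B)$-fan. Define
\[
z_i:=\mu+24k+i\quad(1\le i\le m)\qquad\text{and}\qquad \theta:=\frac1{z_1}+\ldots+\frac1{z_m}\ \in\ (0,1/2).
\]
Write $z_i=P_i/P_0$ in lowest terms, where $P_0$ is the denominator of $\mu$.

\begin{lemma}\label{l:theta}
We have $P_1,\ldots,P_m\le F_{2k}$. The denominator $a$ of $\theta$ satisfies $\log a=T+O(K)$.
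\end{lemma}

\begin{proof}
By Lemma~\ref{l:fan}, we have $\log P_i=T/m+O(s/B+\log T)$. So $P_i\le\exp(2K)\le2^k\le F_{2k}$, and $P:=P_1\cdots P_m$ satisfies $\log P=T+O(K)$. Clearly $a\mid P$. We claim that $P\mid aD^2$, where $D:=\prod_{1\le i<j\le m}(j-i)$. This suffices, since $\log D=o(K)$.

Fix a prime dividing $P$, and let $v$ be its valuation. Then $v(P_0)=0$. Choose $i\ge1$ with $v(P_i)$ maximal. Since $P_j-P_i=(j-i)P_0$, we have $v(P_j)\le v(j-i)$ for $j\ne i$. Thus $v(P/P_i)\le v(D)$. If the maximum is attained only at $i$, then $v(P_i)=v(a)$. Otherwise $v(P_i)\le v(P/P_i)\le v(D)$. The claim follows.
\end{proof}

Next, we turn the continued fraction of Theorem~\ref{t:CF} into a diagonally dominant matrix.

\begin{lemma}\label{l:Gamma}
Let $x'\in[16,17)$ be a rational number with denominator $\exp(T+O(K))$. Then there are an integer $Q\ge8$ with $\log Q=O(K)$, a vector $v\in Q^{-1}\zz^8$, and a symmetric $8\times8$ matrix $\Gamma$, such that:
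\begin{enumerate}
\item the matrix $Q^2(\Gamma+\theta vv^\top)$ is integral;
\item $16\le\Gamma_{aa}\le65$, and $|\Gamma_{ab}|\le1$ for $a\ne b$;
\item $\Gamma\phi=x'\be_8$ for some vector $\phi$ with $\phi_8=1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Apply Theorem~\ref{t:CF} to $x=1-\theta\in(1/2,1)$ and $x'$. By Lemma~\ref{l:theta}, we get $|\log x_j|=O(K)$ for all $j$. Let $J$ be the symmetric tridiagonal integer matrix with diagonal $1,n_2,\ldots,n_8$ and off-diagonal $u_1,\ldots,u_7$. The recurrence for $x_j$ says that
\[
J-\theta\,\be_1\be_1^\top\,=\,S^\top XS,
\]
where $X=\diag(x_1,\ldots,x_8)$, and $S$ is upper bidiagonal with $S_{jj}=1$ and $S_{j,j+1}=u_j/x_j$.

We define an upper triangular matrix $R$. Let $R_{jj}$ be the integer power of $2$ for which $x_jR_{jj}^2\in[16,64)$. Note that $R_{88}=1$. Let $Q\ge8$ be a power of $2$ such that all $QR_{jj}$ are integers. In column $j$, choose $R_{ij}\in Q^{-1}\zz$ for $i=j-1,\ldots,1$ in turn, so that
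\[
|(SR)_{ij}|\,=\,\big|R_{ij}+(u_i/x_i)R_{i+1,j}\big|\,\le\,1/Q.
\]
Put $\Gamma:=(SR)^\top X(SR)$ and $v:=R^\top\be_1$. Then $\Gamma+\theta vv^\top=R^\top JR$, which gives (1).

We have $\Gamma_{jj}\ge x_jR_{jj}^2$, and the entries of $\Gamma-\diag(x_jR_{jj}^2)$ are at most $\exp(O(K))/Q$ in absolute value. So (2) holds for a suitable $Q$ with $\log Q=O(K)$. Finally, the last row of $SR$ is $\be_8^\top$, so $\phi:=(SR)^{-1}\be_8$ satisfies (3).
\end{proof}

\begin{lemma}\label{l:core}
For $x'$ as in Lemma~\ref{l:Gamma}, the number $x'/2$ is realized by a network with $ms+O(K)$ vertices, $O(BT)$ edges and price $O(K)$. This network contains $m$ disjoint $(s,B)$-fans, which avoid the terminals, meet the remaining edges only at their ends, and have potential $0$ at their poles.
\end{lemma}

\begin{proof}
Take $Q,v,\Gamma$ from Lemma~\ref{l:Gamma}, and take $W,\nu$ from \S\ref{ss:couplers}. The vector $Wv$ is integral. For $1\le i\le m$, define $y_i\in\rr^8$ by
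\[
Wy_i\equiv Wv\pmod{P_i},\qquad Wy_i\in\{0,\ldots,P_i-1\}^8,
\]
and put
\[
H\ :=\ \Gamma+\nu\,\Id+\sum_{i=1}^m\frac{y_iy_i^\top}{z_i}
\ =\ \big(\Gamma+\theta vv^\top\big)+\nu\,\Id+\sum_{i=1}^m\frac{P_0}{P_i}\big(y_iy_i^\top-vv^\top\big).
\]
The entries of $y_i$ lie in $[0,1]$, so the first expression gives $16\le H_{aa}\le67$ and $|H_{ab}|\le2$ for $a\ne b$. The second shows that $W^2H$ is integral. Thus the large denominators have cancelled, and all entries of $H$ have height $O(K)$.

For $1\le a\le8$, apply Lemma~\ref{l:coupler} to the vector $((y_1)_a,\ldots,(y_m)_a)$, and call the resulting matrix $U_a$. This is allowed since $P_i\le F_{2k}$. Consider the quadratic form
\[
\mathcal Q\,:=\,\phi^\top H\phi+\sum_{i=1}^mz_i\pi_i^2+\sum_{a=1}^8\Big(\frac{|U_a\pi|^2}{m^2}+q_{U_a}\Big),
\]
where $\phi\in\rr^8$, $\pi\in\rr^m$, and the $a$-th coupler is evaluated at $\phi_a$, $\pi$ and its own inner variables. Minimizing over all inner variables leaves
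\[
\phi^\top(H-\nu\,\Id)\phi+\sum_{i=1}^m\big(z_i\pi_i^2-2\pi_i\,y_i^\top\phi\big).
\]
Minimizing this over $\pi$ leaves $\phi^\top\Gamma\phi$. Extend the vector $\phi$ of Lemma~\ref{l:Gamma}(3) by the minimizing values of all other variables, and call the result $\psi$. Then the symmetric matrix $\widetilde M$ of $\mathcal Q$ satisfies
\begin{equation}\label{eq:solution}
\widetilde M\psi\ \text{ equals $x'$ in the coordinate $\phi_8$, and $0$ in all other coordinates.}
\end{equation}

Let $M$ be the matrix of $\mathcal Q-\mu|\pi|^2$. It has order $O(K)$, and its rows are as follows.
\[
\begin{array}{c|c|c|c}
\text{variable}&\text{diagonal entry}&\sum_{b\ne a}\ell(M_{ab})&\text{excess}\\ \hline
\eta_j&2\text{ or }3&M_{aa}-\tfrac12\ \ (M_{aa}\text{ if }j=k)&\tfrac12\text{ or }0\\
\chi_j&3&2\text{ or }3&1\text{ or }0\\
\zeta_j&m^2+\tfrac14&\le m+\tfrac32&\ge1\\
\pi_i&\in[24k,33k]&\le8k+m\big(8k/m^2+\tfrac12\big)&\ge1\\
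\phi_a&\in[16,67]&\le14+\tfrac12&\ge1
\end{array}
\]
So Lemma~\ref{l:cover} applies with $r=33k$. It gives a network with $O(K)$ vertices and at most $2\tr M=O(m^2K)=O(BT)$ plain edges. Its price is $O(K)$, for the following reasons.
\begin{itemize}
\item The rows $\phi_a$ contain $O(1)$ nonzero entries, each of size $O(1)$ and height $O(K)$.
\item The $\pi\times\pi$ block has $m^2$ entries of height $O(\log T)$, and those off the diagonal have size at most $8k/m^2$.
\item All other diagonal entries lie in $\frac14\zz$. All other off-diagonal entries are $0$ or $\pm1$, except for $O(K)$ entries equal to $\pm\frac12$.
\end{itemize}

Give this network the potential determined by $\psi$. For each $i$, attach an $(s,B)$-fan with ends $\pi_i^+$ and $\pi_i^-$. Give it the potential of Lemma~\ref{l:fan}, multiplied by the $\pi_i$-coordinate of $\psi$. The fans restore the omitted term $\mu|\pi|^2$, so the currents at the vertices of the double cover are now $\pm\widetilde M\psi$. The potential is harmonic everywhere else. By \eqref{eq:solution}, the network realizes $x'/2$ with terminals $\phi_8^+$ and $\phi_8^-$. By \eqref{eq:small}, the fans add $m(s+B+2)=ms+O(K)$ vertices, $O(msB)=O(BT)$ edges, and $O(K)$ to the price.
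\end{proof}

To reach larger conductances, we use the vertices of the fans a second time.

\begin{lemma}\label{l:large}
Every rational $\xi\ge8$ with denominator $\exp(T+O(K))$ is realized by a network with at most $\max\{2\xi,ms\}+O(K)$ vertices, price $O(K)$ and genus at most $g$.
\end{lemma}

\begin{proof}
Put
\[
j:=\min\big\{m,\ \lfloor(2\xi-16)/\sigma\rfloor\big\},\qquad j':=\lfloor2\xi-16-j\sigma\rfloor,\qquad x':=2\xi-j\sigma-j'.
\]
Then $x'\in[16,17)$. Since $\hgt(\sigma)=O(\log T)$, the denominator of $x'$ is $\exp(T+O(K))$. Take the network of Lemma~\ref{l:core}, with terminals $x,y$ and potential $f$.

In $j$ of the fans, merge the pole $o$ into $x$ and the pole $o'$ into $y$. The plain edges still form a simple graph. A neighbor of the poles is joined to both with the same weight, and $f(x)+f(y)=0$, so its current does not change. Since $f$ was zero and harmonic at $o$, each merger increases the current at $x$ by exactly $\sigma$. Now add $j'$ new vertices of potential $0$, each joined to $x$ and $y$ by plain edges. The current at $x$ becomes $x'+j\sigma+j'=2\xi$, as required.

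If $j<m$, then $j'\le\sigma=O(K)$. If $j=m$, then $j'\le2\xi-ms$. This gives the bound on the number of vertices. The $j'$ new paths can be drawn alongside the edge $xy$, and the genus of a multigraph is at most its number of edges. So the genus is $O(BT)$, which is at most $(\Delta-16)T\le g$ for large $\Delta$.
\end{proof}

We can now finish the proof. Let $\xi:=(t-c)/c$. If $\xi\ge8$, then Lemma~\ref{l:large} applies by \eqref{eq:middle}. With Lemma~\ref{l:replace}, it gives
\[
\beta_g(c/t)\,\le\,\max\{2t/c,\ ms\}+O(K).
\]
If $\xi<8$, write
\[
\frac1\xi\,=\,i+\frac{i'}{16}+\frac1{\xi'}\,,\qquad\text{where }\ i\in\zz_{\ge0},\quad i'\in\{1,\ldots,16\},\quad \xi'\in[8,16).
\]
By \eqref{eq:middle} we have $i\le T^2$, so $\hgt(\xi')=\hgt(\xi)+O(\log T)=T+O(\log T)$. Thus Lemma~\ref{l:large} applies to $\xi'$. Connect the resulting network in series with $i$ plain edges and one special edge of weight $16/i'$. This realizes $\xi$, and does not change the genus since it only subdivides $xy$. As $i<t/(t-c)$, Lemma~\ref{l:replace} gives
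\[
\beta_g(c/t)\,\le\,\frac t{t-c}+ms+O(K).
\]
In both cases, \eqref{eq:main-term} yields $\beta_g(c/t)\le(1+O(\delta))\Phi$. \qed

\subsection{Proof of the lower bound in Theorem~\ref{t:genus}}
Let $G$ be a connected simple graph on $n$ vertices, of genus at most $g$, and let $e=xy$ satisfy $\rho(G,e)=c/t$. An edge of the complete graph on $n$ vertices has effective resistance $2/n$. So Rayleigh monotonicity gives $n\ge2t/c$.

The resistance between $x$ and $y$ in $G-e$ is $c/(t-c)$, and it is at most their distance in $G-e$. Thus a shortest path from $x$ to $y$ in $G-e$ has $p\ge t/(t-c)$ vertices. It remains to show that
\begin{equation}\label{eq:lower}
p+\frac{T}{\log\Delta}\ \le\ (1+O(\delta))\,n.
\end{equation}
This is clear if $n\ge T$, so let $n<T$.

In $G-e$, each vertex has at most three neighbors on the path. Hence the degrees in $G$ of the path vertices sum to at most $3n+2\le4n$. Orienting spanning trees towards a root shows that $t\le\tau(G)\le\prod_v\deg(v)$. Let $d\ge2$ be the average degree. We use $\log\deg(v)\le\deg(v)$ on the path, and $\log\deg(v)\le\log d+\deg(v)/d$ off the path, to obtain
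\begin{equation}\label{eq:degrees}
T\ \le\ (n-p)\log d+5n.
\end{equation}

If $g\ge T^2$, then $d<n<T<\Delta$. Otherwise $g\le\Delta T$, so Euler's formula and \eqref{eq:degrees} give
\[
d\ \le\ 6+12g/n\ \le\ 6+12\Delta(\log d+5).
\]
In both cases $d=O(\Delta\log\Delta)$, and so $\log d\le(1+O(\delta))\log\Delta$. Dividing \eqref{eq:degrees} by $\log\Delta$ gives \eqref{eq:lower}. This completes the proofs of Theorems~\ref{t:genus} and~\ref{t:main}. \qed

\subsection{Proof of Corollary~\ref{c:spectrum}}
Let $t_0:=\exp(n\log n-Cn\log\log n)$. Every positive integer up to $t_0$ has a multiple in $[t_0/2,t_0]$, so we may assume that $t$ lies in this interval. One of $(t-1)/2$, $t/2-1$ and $t/2-2$ is an integer $c$ coprime to $t$. For large $n$ we have $\log\log t\ge\log n$, and Theorem~\ref{t:main} gives
\[
\beta(c/t)\ \le\ \Big(1+O\Big(\frac{\log\log n}{\log n}\Big)\Big)\Big(1-\frac{C\log\log n}{\log n}\Big)\,n\ \le\ n
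\]
if $C$ is large enough. Add leaves to the corresponding graph $G$ until it has $n$ vertices; this does not change $\tau(G)$. Since $\tau(G/e)/\tau(G)=c/t$ and $\gcd(c,t)=1$, we have $t\mid\tau(G)$.

Elements of $\cT_n$ are at most $n^{n-2}$. By the divisor bound \cite[Thm~317]{HW}, an integer up to $N$ has $\exp(O(\log N/\log\log N))$ divisors, so each element of $\cT_n$ has $\exp(O(n))$ divisors. Hence $t_0\exp(-O(n))\le|\cT_n|\le n^{n-2}$. \qed

\section{Final remarks and open problems}

\subsection{}
The error term in Theorem~\ref{t:main} has the right order when $c/t$ stays away from $0$ and $1$. Indeed, $n^{n-2}\ge t$ already forces
\[
n\ \ge\ \frac{\log t}{\log\log t}\Big(1+(1-o(1))\frac{\log\log\log t}{\log\log t}\Big).
\]

\subsection{}
In the same range our graphs satisfy $\tau(G)=t^{1+o(1)}$, by Cayley's formula. So only a factor $t^{o(1)}$ cancels in $\tau(G/e)/\tau(G)$. We do not know how to remove this factor, because the proof of Lemma~\ref{l:core} depends on cancellation of denominators. In particular, we do not prove the conjecture of Azarija and \v Skrekovski \cite{AS} that $o(\log t)$ vertices suffice for a simple graph with exactly $t$ spanning trees. See \cite{Sto,CKP1} for results on that problem.

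\subsection{}
For planar graphs, Lemma~\ref{l:planar} and the bounds $n\ge2t/c$, $n\ge t/(t-c)$ give
\[
\beta_0(c/t)\,=\,\max\Big\{\frac{2t}c\,,\ \frac t{t-c}\Big\}+O(\log t).
\]
The best constant in front of $\log t$ remains open, as it does for all $g=O(\log t)$.

\subsection{}
Producing many numbers from one shared table of values is a familiar idea in the theory of addition chains, see e.g.\ \cite{Yao}. In an electrical network each use of the table disturbs the table itself. Lemma~\ref{l:coupler} reduces this disturbance to the term $|U\pi|^2/m^2$, whose coefficients have small height and are therefore cheap to cancel.

\end{document}
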